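\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}

\title{Permutation tests as limits of bootstrap iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each round of bootstrap iteration raises the order of accuracy of a test in regular problems, but this says nothing about what happens as rounds accumulate at a fixed sample size. We show that the error in rejection probability then tends to zero, provided that resamples are generated from posterior draws within the null hypothesis in place of point estimates. No asymptotic expansions are needed, and the model is arbitrary. Under prepivoting the mean squared error never increases, and after $r$ rounds it is at most $I/(2r+2)$, where $I$ is the mutual information between the test statistic and a sufficient statistic. With the Bayesian bootstrap of the pooled sample, the iterated $p$-values converge to the permutation $p$-value for every statistic and every data set. Among finite reversible resampling schemes we give a necessary and sufficient condition for such convergence, which plug-in resampling can violate. When critical values are iterated instead, the tests converge under any null hypothesis to the exact test closest to the initial one. For equality of two bounded means, the limit is a permutation test with no error in rejection probability, and for suitable priors it is asymptotically equivalent to Welch's test. For equality of medians, the limit has no power.
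\end{abstract}

\maketitle

\section{Introduction}

Permutation tests and bootstrap tests come with different guarantees. A permutation test is exact at every sample size when the distributions being compared are equal, but it can fail badly when only a parameter is shared (Romano, 1990). A bootstrap test can be aimed at almost any null hypothesis, but its level is approximate. Janssen (1997) and Chung and Romano (2013, 2016) obtained both guarantees by permuting suitably transformed statistics. Fogarty (2021) made this a general method through prepivoting, the replacement of a statistic by its estimated distribution function evaluated at the observed value. Assuming that certain expansions exist, he argued that each further round of bootstrap prepivoting inside a permutation test gains a factor $n^{-1/2}$ in accuracy under equality of parameters. He proposed weighted bootstrap iteration as a direction for further work.

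This raises a basic question. If the data are held fixed and the bootstrap is iterated indefinitely, does the error disappear, and what test is left? The theory of Beran (1987, 1988), Hall and Martin (1988) and Lee and Young (2003) cannot say, because it fixes the number of rounds and lets $n$ grow. The same is true of the known agreement between bootstrap and permutation tests to first order (Romano, 1989), and between bootstrap and conditional tests to third order in exponential families (DiCiccio and Young, 2008). Infinite iteration has been studied for bias correction (Chan and Lee, 2001; Jiao and Han, 2020), where each round is a linear operation. For tests the operation is nonlinear, and we know of no general convergence theorem.

We answer the question after one change to the resampling step. The ordinary bootstrap simulates from a point estimate of the null distribution. We simulate from a posterior draw, which in nonparametric problems amounts to a randomly weighted bootstrap such as that of Rubin (1981). One round of prepivoting then gives the posterior predictive $p$-value, which need not be uniform even asymptotically (Meng, 1994; Robins et al., 2000). Hjort et al.\ (2006) recalibrate it against the prior predictive distribution, which makes it uniform after mixing over the null. We show that iteration makes it uniform, in the limit, under each null distribution separately. Some change to the resampling step is necessary, since plug-in iteration can fail in a model with four parameter values.

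Section 3 treats prepivoting. Theorem 1 bounds the error after $r$ rounds by a quantity that involves the sample size and the model only through a mutual information. Theorem 2 and its corollary identify the permutation test as the infinitely iterated pooled bootstrap. Section 4 treats iteration of critical values. Theorem 3 shows that under an arbitrary null hypothesis the iterates converge to the solution of a Neyman--Pearson problem over all exact tests. In \S5 we apply this to equality of parameters. For two bounded means, iteration removes the error in rejection probability entirely, and the limit is a permutation test although no permutation is ever drawn.

\section{Notation and review}

\subsection{Exact tests and conditioning}

Let $\{\pr_\theta:\theta\in\Theta\}$ be the laws of the data $Z$ allowed by the null hypothesis. The index $\theta$ may be infinite-dimensional, for example a pair of distributions with equal means. All spaces are standard Borel. We include in $Z$ a uniform variable $U$ on $[0,1]$, independent of the observations, for use in randomization. Fix $\alpha\in(0,1)$. A test $\varphi=\varphi(Z)\in[0,1]$ is \emph{exact} if $E_\theta(\varphi)=\alpha$ for all $\theta$. Its error in rejection probability is $E_\theta(\varphi)-\alpha$.

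Let $S$ be a function of the observations that is sufficient under the null, so that the law of $Z$ given $S$ does not depend on $\theta$. One may always take $S$ to be the observations themselves. Let $T=T(Z)$ be a real statistic, large values of which count against the null. If its conditional distribution function $F(\cdot\mid S)$ is continuous, then
\[
V=F(T\mid S)
\]
is uniform under every $\theta$, and $1-V$ is the conditional $p$-value. Under equality of distributions in the $k$-sample problem, $S$ may be taken to be the unordered pooled sample. With ties broken by $U$, the conditional $p$-value is then the usual randomized permutation $p$-value. If $S$ is boundedly complete, every exact test satisfies $E(\varphi\mid S)=\alpha$ (Lehmann and Romano, 2005, Chapter 4).

\subsection{Two forms of bootstrap iteration}

A resampling scheme is a probability kernel $\Lambda(d\theta\mid s)$. Given $S$, one draws $\theta^*$ from $\Lambda(\cdot\mid S)$ and then $Z^*$ from $\pr_{\theta^*}$. Plug-in resampling takes $\Lambda(\cdot\mid s)$ to be the point mass at an estimate $\hat\theta(s)$.

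Iterated prepivoting (Beran, 1987, 1988) starts from $T_0=T$ and sets
\begin{equation}\label{eq:prepivot}
H_r(x,\theta)=\pr_\theta(T_r\le x),\quad J_r(x,s)=\int H_r(x,\theta)\,\Lambda(d\theta\mid s),\quad T_{r+1}=J_r(T_r,S).
\end{equation}
Thus $1-T_1$ is the bootstrap $p$-value, $1-T_2$ the double bootstrap $p$-value, and so on.

The second form is the additive correction of Hall and Martin (1988); see also Loh (1987). It keeps $T$ and adjusts the critical value. Starting from a constant $c_0$, let
\begin{equation}\label{eq:additive}
\varphi_r=1\{T>c_r(S)\},\qquad c_{r+1}(s)=c_r(s)+\int q_r(\theta)\,\Lambda(d\theta\mid s),
\end{equation}
where $q_r(\theta)$ is the $1-\alpha$ quantile of $T-c_r(S)$ under $\theta$. A cap on the size of $q_r$ is added in \S4.

\subsection{Posterior resampling}

Let $\Pi$ be a probability measure on $\Theta$. Posterior resampling takes $\Lambda(\cdot\mid s)$ to be the posterior $\Pi(\cdot\mid s)$. Without a subscript, $E$ refers to the joint law in which $\theta\sim\Pi$ and $Z\sim\pr_\theta$. By sufficiency, for nonnegative or integrable $w$,
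\begin{equation}\label{eq:bayes}
\int w(\theta,Z)\,\Pi(d\theta\mid S)=E\{w(\theta,Z)\mid Z\}.
\end{equation}
A bootstrap average is therefore a conditional expectation. This is the property that plug-in resampling lacks.

We say that $\theta$ is in the support of $\Pi$ if every total variation ball around $\pr_\theta$ has positive prior probability, and that $\Pi$ has full support if this holds for all $\theta$. Priors with full support exist for every dominated model, since such a model is separable in total variation. Suppose that a bounded function of $Z$ has mean zero for $\Pi$-almost all $\theta$. By continuity it has mean zero at every $\theta$ in the support. Hence a test that is exact almost everywhere is exact on the whole support, and each $\pr_\theta$ in the support is absolutely continuous with respect to the marginal law of $Z$.

\section{Iterated prepivoting}

\subsection{A bound at every sample size}

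For $r\ge1$, define the mean squared error in rejection probability, averaged over levels and null distributions, by
\[
\varepsilon_r^2=\int_\Theta\int_0^1\{\pr_\theta(T_r>1-\alpha)-\alpha\}^2\,d\alpha\,\Pi(d\theta).
\]

\begin{condition}\label{cond:info}
Under the joint law, $T$ has a continuous distribution and the mutual information $I$ between $T$ and $S$ is finite.
\end{condition}

The condition can be met in any model by a slight randomization. Let $S$ be the observations, let $t(S)\in[0,1]$ be one minus any $p$-value, and put $T=t(S)+hU$ with $h>0$. The differential entropy of $T$ is at most $\log(1+h)$, and given $S$ it is $\log h$. Thus $I\le\log(1+1/h)$.

\begin{theorem}\label{thm:entropy}
Under Condition \ref{cond:info} and posterior resampling, the iteration \eqref{eq:prepivot} satisfies, for every $r\ge1$,
\[
\varepsilon_{r+1}^2\le\varepsilon_r^2-E(T_{r+1}-T_r)^2,\qquad \varepsilon_r^2\le\frac{I}{2(r+1)}.
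\]
For every $\theta$ in the support of $\Pi$,
\[
\sup_{0<\alpha<1}|\pr_\theta(T_r>1-\alpha)-\alpha|\to0\qquad(r\to\infty).
\]
\end{theorem}

All proofs are given in the appendix. The first inequality holds because a round of prepivoting consists of two projections. The first sends $T_r$ to the nearest exact pivot $H_r(T_r,\theta)$, which depends on the unknown $\theta$. The second sends this pivot to the nearest function of the data. Exact pivots do not form a convex set, so alternating projections could stall. The second inequality rules this out. We show that the conditional entropy of $T_r$ given $S$ rises in each round by at least the average Kullback--Leibler divergence of the null laws of $T_r$ from uniformity. This entropy starts at $-I$ and cannot exceed zero. The telescoping is in the spirit of the analysis of iterative scaling by Csisz\'ar (1975), although prepivoting moves probability mass and does not reweight it.

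\begin{remark}
Theorem \ref{thm:entropy} applies to lattice data, to nonsmooth statistics, and to problems in which one round of the bootstrap is inconsistent. Along any sequence of models and priors, $\varepsilon_r\to0$ as soon as $I/r\to0$. Section \ref{sec:gauss} shows that the order $1/r$ cannot be improved and that finiteness of $I$ cannot be dropped.
\end{remark}

\subsection{The permutation test as a limit}

We next identify the limit when $S$ takes finitely many values. Here the resampling scheme need not come from a prior. Let
\[
Q(s,s')=\int\pr_\theta(S=s')\,\Lambda(d\theta\mid s)
\]
be the transition matrix from the sufficient statistic of a sample to that of its resample.

\begin{condition}\label{cond:rev}
The statistic $S$ takes finitely many values, and $Q(s,s)>0$ for all $s$. On each communicating class of $Q$ there are positive weights $m$ with $m(s)Q(s,s')=m(s')Q(s',s)$.
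\end{condition}

The eigenvalues of $Q$ are those of its restrictions to the communicating classes, so under this condition they are real.

\begin{theorem}\label{thm:spectral}
Suppose that Condition \ref{cond:rev} holds.

(a) If every eigenvalue of $Q$ is positive, then for every statistic $T$ with continuous conditional distributions and every $s$, $T_r\to V$ almost surely given $S=s$.

(b) If some eigenvalue is zero or negative, this conclusion fails for some such $T$. If some eigenvalue is negative, $T$ can be chosen so that $\max_s\sup_{0\le x\le1}|J_r(x,s)-x|$ stays bounded away from zero.
\end{theorem}

Now consider $k$ samples of total size $n$ from an arbitrary sample space. The pooled Bayesian bootstrap gives the $n$ observations $\mathrm{Dirichlet}(1,\ldots,1)$ weights (Rubin, 1981). It then draws $n$ independent values from the weighted sample and divides them into groups of the original sizes. In later rounds the same step is applied to each resample. No prior has to be chosen.

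\begin{corollary}\label{cor:perm}
For any data set and any statistic, with ties broken by $U$, the $p$-values $1-T_r$ from iterating the pooled Bayesian bootstrap converge to the randomized permutation $p$-value, for almost every $U$.
\end{corollary}

The statistic may itself be one minus a Gaussian or bootstrap $p$-value for equality of parameters. Each prepivoted permutation test of Fogarty (2021), in its randomized form, is therefore a limit of bootstrap tests. Its single layer of permutations does the work of infinitely many layers of pooled resampling.

\section{Iterated critical values}

\subsection{The limit under an arbitrary null hypothesis}

Under equality of parameters there is usually no useful sufficient statistic to condition on. Exactness alone is then not enough, because the test that ignores the observations is exact. For the iteration \eqref{eq:additive} we can say which exact test is reached.

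\begin{condition}\label{cond:density}
$E|T|<\infty$, and for every $s$ the law of $T$ given $S=s$ has a density bounded by $L$.
\end{condition}

Adding $hU$ to an integrable function of the observations gives this condition with $L=1/h$. Write $e_r(\theta)=E_\theta(\varphi_r)-\alpha$. Fix any finite $M\ge1/L$, and from now on truncate the quantile $q_r(\theta)$ in \eqref{eq:additive} to the interval $[-M|e_r(\theta)|,M|e_r(\theta)|]$. The constant $M$ may be as large as desired. The truncation has no effect when the density of $T-c_r(S)$ is at least $1/M$ between zero and the quantile.

We measure the distance of a test from the initial test by
\[
D_\theta(\varphi)=E_\theta\{|T-c_0|\,|\varphi-\varphi_0|\},\qquad D(\varphi)=\int D_\theta(\varphi)\,\Pi(d\theta).
\]
Reversing a decision thus costs more when the decision was clear. Let $\mathcal E$ be the set of tests that are exact for $\Pi$-almost all $\theta$.

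\begin{theorem}\label{thm:np}
Suppose that Condition \ref{cond:density} holds and that posterior resampling is used.

(a) There is an almost surely unique test $\varphi_\infty$ that minimizes $D$ over $\mathcal E$, or equivalently maximizes $E(\varphi T)$ over $\mathcal E$, and $E|\varphi_r-\varphi_\infty|\to0$. For every $\theta$ in the support of $\Pi$, $E_\theta(\varphi_\infty)=\alpha$ and $E_\theta|\varphi_r-\varphi_\infty|\to0$.

(b) For every $\varphi\in\mathcal E$,
\[
\sum_{r=0}^\infty\int e_r(\theta)^2\,\Pi(d\theta)\le2L\,D(\varphi),\qquad \sup_{r\ge0}E|\varphi_r-\varphi|\le2\{L\,D(\varphi)\}^{1/2}.
\]

(c) If $S$ is boundedly complete and $\Pi$ has full support, then $\varphi_\infty=1(V>1-\alpha)$.
\end{theorem}

Part (b) is an oracle inequality. If any exact test lies near the initial test, then every iterate stays near it, although the iteration makes no use of that test. Part (a) also has a consequence for power. Let $T$ be $hU$ plus the likelihood ratio of an alternative with respect to the marginal law of the observations. Then the power of $\varphi_\infty$ against that alternative is within $h\alpha$ of the best among all exact tests.

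\begin{remark}
The proof treats the accumulated corrections $\sum_{j<r}q_j(\theta)$ as Lagrange multipliers for the constraints $E_\theta(\varphi)=\alpha$, and shows that bootstrap iteration descends the dual objective. Multiplier methods for computing nearly optimal tests are established in econometrics (Moreira and Moreira, 2013; Elliott et al., 2015). Here the multipliers need not converge, but the tests do. For a prior on finitely many points with computable likelihoods, $c_r$ is determined by one number per point. Successive rounds then need not be nested, as in the bootstrap recycling of Newton and Geyer (1994).
\end{remark}

\subsection{Removing the average over the prior}

The limit is exact at each point of the support, but its closeness to $\varphi_0$ is measured on average. A nearly least favourable prior makes the closeness uniform.

\begin{proposition}\label{prop:minimax}
Suppose that $T$ is bounded, that Condition \ref{cond:density} holds, and that $\Pi_0$ has full support. For every nonempty measurable $\Theta_1\subset\Theta$ and every $\eta>0$, there is a prior $\Pi\ge\Pi_0/2$ whose limit test satisfies
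\[
\sup_{\theta\in\Theta_1}D_\theta(\varphi_\infty)\le\sup_{\theta\in\Theta_1}D_\theta(\varphi)+\int D_\theta(\varphi)\,\Pi_0(d\theta)+\eta
\]
for every exact test $\varphi$.
\end{proposition}

\section{Examples and illustrations}

\subsection{Nonparametric Behrens--Fisher}

Consider independent random samples of sizes $n_1$ and $n_2$ from $P_1$ and $P_2$ on $[0,1]$, with $n=n_1+n_2$. Let $\nu$ be a $\sigma$-finite measure on $[0,1]$ that is not concentrated at one point. It may be continuous, discrete or mixed. Let $\Theta$ consist of all pairs $(P_1,P_2)$ of nondegenerate distributions that have densities with respect to $\nu$ and have equal means. Let $S$ be the two sets of order statistics.

Let $W_n$ be Welch's statistic, set to zero when it is undefined. Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha)$. We start the iteration \eqref{eq:additive} from the Gaussian prepivoted statistic,
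\[
T=\Phi(W_n)+h_nU,\qquad c_0=1-\alpha,\qquad 0<h_n\le1,
\]
and write $\varphi_{\infty,n}$ for the limit.

\begin{theorem}\label{thm:means}
(a) For all sample sizes and every prior with full support, $E_\theta(\varphi_{\infty,n})=\alpha$ for every $\theta\in\Theta$. The limit is a permutation test: its average over $U$ and over the permutations of the pooled sample equals $\alpha$, $\nu^n$-almost everywhere.

(b) Let $n\to\infty$ with $n_1/n\to p\in(0,1)$ and $h_n\to0$. For every fixed prior with full support,
\[
\int E_\theta|\varphi_{\infty,n}-1(W_n>z)|\,\Pi(d\theta)\to0.
\]

(c) In the same regime there are priors $\Pi_n$ with full support for which
\[
E_\theta|\varphi_{\infty,n}-1(W_n>z)|\to0\quad\text{for every }\theta\in\Theta.
\]
\end{theorem}

In (c), the limit test has the same asymptotic power as Welch's test against every sequence of alternatives contiguous to a null distribution. Expansions give an error of polynomial order in $n$ after a fixed number of rounds, and require a nonlattice condition. For bounded observations, the limit here has error zero without that condition.

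\subsection{Equality of medians}

Theorem \ref{thm:np} also shows when iteration should not be continued indefinitely. Let $\Theta$ consist of the pairs of almost everywhere positive Lebesgue densities on $[0,1]$ with equal medians. Keep $S$ as above, and let $T=t(S)+hU$ for any bounded function $t$ and any $h>0$.

\begin{proposition}\label{prop:median}
Under this null hypothesis $S$ is boundedly complete. For every prior with full support, $\varphi_\infty=1(U>1-\alpha)$, and the power of $\varphi_r$ tends to $\alpha$ as $r\to\infty$ against every pair of densities.
\end{proposition}

The loss of power is forced by the problem, since the proof shows that every exact test of this hypothesis has constant power. Conservative tests are not affected.

\subsection{Sharpness of the rate}\label{sec:gauss}

Let $\theta\sim N(0,1)$ and $S\mid\theta\sim N(\rho^{1/2}\theta,1-\rho)$, with $0<\rho<1$. We also observe an independent standard normal $\xi$, and take $T=S+\xi$. Then $I=(\log2)/2$ for every $\rho$. Under posterior resampling $S^*\mid S\sim N(\rho S,1-\rho^2)$, and induction gives
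\[
T_r=\Phi\{(\xi+b_rS)/\sigma_r\},\qquad b_r=(1-\rho)^r,\qquad \sigma_r^2=1+b_{r-1}^2(1-\rho^2).
\]
The limit is $V=\Phi(\xi)$. We have $E_\theta(T_r)=\Phi(b_r\rho^{1/2}\theta/\tau_r)$, where $\tau_r^2=\sigma_r^2+1+b_r^2(1-\rho)\le4$. By the Cauchy--Schwarz inequality, $\varepsilon_r^2\ge E\{E_\theta(T_r)-1/2\}^2$. For $\rho=1/(r+1)$ we have $b_r\ge1/e$, so $\varepsilon_r^2\ge c/r$ for an absolute constant $c>0$.

If instead $T=S$, then $I=\infty$ and $T_r=\Phi\{(1-\rho)S/(1-\rho^2)^{1/2}\}$ for all $r\ge1$. The iteration stalls at a statistic that is not a pivot.

\subsection{Failure of plug-in iteration}

Let $\theta$ and $S$ be integers modulo 4, with $S-\theta$ equal to $0,1,2,3$ with probabilities $0.35$, $0.30$, $0.05$, $0.30$. The maximum likelihood estimate is $\hat\theta=S$. The plug-in matrix $Q$ is symmetric, with eigenvalues $1$, $0.3$, $0.3$ and $-0.2$. In particular $S$ is complete, and $J_r(\cdot,s)$ is the true distribution function of $T_r$ at $\theta=s$. By Theorem \ref{thm:spectral}(b), there is a statistic whose worst error in rejection probability stays bounded away from zero however often it is prepivoted. Posterior resampling with the uniform prior has matrix $Q^2$, and converges to the conditional test for every statistic with continuous conditional distributions.

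\section{Discussion}

Exactness and higher-order accuracy are usually obtained by separate devices, the first by permuting and the second by iterating the bootstrap. With posterior resampling, the first is the limit of the second. Under equality of distributions, iteration recovers the permutation test. Under a larger null hypothesis, iteration of critical values finds the nearest test that is exact throughout that hypothesis. Whether this test is useful depends on the hypothesis, as the contrast between means and medians shows.

Several questions remain open. We have not settled the case of Efron's bootstrap of the pooled sample. Its transition matrix is that of the Wright--Fisher chain, which has positive eigenvalues but is not reversible in general. For prepivoting, we prove in general that the error vanishes, but we prove convergence of the $p$-values themselves only under Theorem \ref{thm:spectral}. The priors in Proposition \ref{prop:minimax} and Theorem \ref{thm:means}(c) come from an existence argument, and explicit choices would be valuable. Finally, our results concern exact resampling distributions. They do not account for Monte Carlo error, and the number of rounds needed to come close to the limiting test may be large.

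\appendix

\section{Proof of Theorem \ref{thm:entropy}}

Let $\bar F$ be the distribution function of $T$ under the joint law. Since $T=\bar F^{-1}\{\bar F(T)\}$ almost surely and $Z^*$ has the same marginal law as $Z$, replacing $T$ by $\bar F(T)$ changes neither $I$ nor, almost surely, $T_1$. We may therefore assume that $T_0$ is marginally uniform on $[0,1]$, and we define $\varepsilon_0$ by the same formula as $\varepsilon_r$. By Condition \ref{cond:info}, $T_0$ has a conditional density $f_0(\cdot\mid S)$ with $E\log f_0(T_0\mid S)=I$.

\emph{Entropy.} Suppose that $T_r$ has a conditional density $f_r(\cdot\mid S)$ on $[0,1]$ and that $I_r=E\log f_r(T_r\mid S)$ is finite. The densities of $H_r$ and $J_r$ are
\[
g_r(x,\theta)=E_\theta f_r(x\mid S),\qquad j_r(x,s)=\int g_r(x,\theta)\,\Pi(d\theta\mid s).
\]
Put $\Delta_r=E\log g_r(T_r,\theta)$, the average Kullback--Leibler divergence of $g_r(\cdot,\theta)$ from the uniform density. Convexity of $y\log y$ gives $0\le\Delta_r\le I_r$. Both logarithms are integrable, because $y\log y\ge-1/e$. By \eqref{eq:bayes} and Jensen's inequality,
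\begin{equation}\label{eq:jensen}
\log j_r(T_r,S)=\log E\{g_r(T_r,\theta)\mid Z\}\ge E\{\log g_r(T_r,\theta)\mid Z\}>-\infty
\end{equation}
almost surely. Hence $f_r(\cdot\mid s)$ is absolutely continuous with respect to $j_r(\cdot,s)$ for almost all $s$.

The map $J_r(\cdot,s)$ sends the density $j_r(\cdot,s)$ to the uniform density. Its quantile function inverts it outside a set that is null under $j_r(\cdot,s)$. It follows that $T_{r+1}$ has a conditional density, and that almost surely
\[
f_{r+1}(T_{r+1}\mid S)=f_r(T_r\mid S)/j_r(T_r,S).
\]
Taking logarithms and using \eqref{eq:jensen} gives $0\le I_{r+1}\le I_r-\Delta_r$. By induction all the densities exist, and $\sum_{r\ge0}\Delta_r\le I$. Pinsker's inequality, applied for each $\theta$, gives $\varepsilon_r^2\le\Delta_r/2$. Therefore
\begin{equation}\label{eq:sum}
\sum_{r\ge0}\varepsilon_r^2\le I/2.
\end{equation}

\emph{Monotonicity.} Let $U_r=H_r(T_r,\theta)$, which is uniform given $\theta$. For a continuous distribution function $H$ on $[0,1]$ we have $\int\{H(x)-x\}^2\,d\{H(x)-x\}=0$. Hence $\varepsilon_r^2=E(T_r-U_r)^2$. By \eqref{eq:bayes}, $T_{r+1}=E(U_r\mid Z)$, a representation used by Meng (1994). So
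\[
\varepsilon_r^2=E(T_r-T_{r+1})^2+E(T_{r+1}-U_r)^2.
\]
Given $\theta$, both $U_r$ and $U_{r+1}$ are uniform, and $U_{r+1}$ is a nondecreasing function of $T_{r+1}$. The monotone coupling of two laws on the line minimizes the mean squared distance. The last term is thus at least $E(T_{r+1}-U_{r+1})^2=\varepsilon_{r+1}^2$. This proves the first inequality, and \eqref{eq:sum} then gives $(r+1)\varepsilon_r^2\le I/2$.

\emph{Pointwise convergence.} Let $d_r(\theta)$ be the $L^2[0,1]$ norm of $H_r(x,\theta)-x$. It is 1-Lipschitz in the total variation distance between the laws $\pr_\theta$. If $B$ is the ball of radius $\eta$ around a point $\theta$ of the support, then $d_r(\theta)\le\eta+\varepsilon_r/\Pi(B)^{1/2}$. Thus $d_r(\theta)\to0$. Since $H_r(\cdot,\theta)$ is nondecreasing, $\sup_{0\le x\le1}|H_r(x,\theta)-x|^3\le3d_r(\theta)^2$, which completes the proof. \qed

\section{Proofs of Theorem \ref{thm:spectral} and Corollary \ref{cor:perm}}

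Let $K\ge2$ be an upper bound for all the numbers $1/Q(s,s)$, and write $\iota(x)=x$. Fix a communicating class $\mathcal C$. Let $\mathcal K$ be the set of families $a=(a_s)_{s\in\mathcal C}$ of $K$-Lipschitz distribution functions on $[0,1]$ with $a_s(0)=0$ and $a_s(1)=1$. This set is compact in the supremum metric. We also write $\iota$ for the family whose members all equal $\iota$. With all sums taken over $\mathcal C$, define
\[
J_s=\iota+\sum_{s'}Q(s,s')(a_{s'}-\iota),\qquad
\mathcal L(a)=\sum_{s,s'}m(s)Q(s,s')\int_0^1(a_s-\iota)(a_{s'}-\iota)\,dx.
\]
Let $\Psi(a)_s$ be the distribution function of $J_s(X_s)$, where $X_s\sim a_s$. The map $\Psi$ is one round of prepivoting on $\mathcal C$ when all other states carry uniform laws.

The function $J_s$ is a mixture of continuous distribution functions in which $a_s$ has weight $Q(s,s)$. It sends its own law to the uniform law. The law of $J_s(X_s)$ is therefore at most $1/Q(s,s)$ times Lebesgue measure, and so $\Psi$ maps $\mathcal K$ into itself. It is continuous: uniform convergence of $a$ gives uniform convergence of $J_s$ and hence weak convergence of $J_s(X_s)$, and on $\mathcal K$ weak and uniform convergence agree.

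\begin{lemma}\label{lem:class}
For all $a\in\mathcal K$, $\mathcal L\{\Psi(a)\}\le\mathcal L(a)$. If the restriction of $Q$ to $\mathcal C$ has only positive eigenvalues, then $\Psi^t(a)\to\iota$ as $t\to\infty$, uniformly over $a\in\mathcal K$.
\end{lemma}

\begin{proof}
We show that $\Psi$ is a step of the concave--convex procedure of Yuille and Rangarajan (2003). Let $X=(X_s)$ have marginals $a_s$, and let $X'$ be an independent copy. Use the inner product $\langle X,Y\rangle=\sum_sm(s)E(X_sY_s)$, and put $\kappa_s=\sum_{s'}Q(s,s')\le1$. Direct integration gives
\[
\int_0^1(a_s-\iota)(a_{s'}-\iota)\,dx=\tfrac12E(X_s^2)+\tfrac12E(X_{s'}^2)-E\max(X_s,X'_{s'})+\tfrac13.
\]
By reversibility, $\mathcal L(a)=\|X\|^2-2C(X)$ up to a constant, where
\[
C(X)=\tfrac12\sum_{s,s'}m(s)Q(s,s')E\max(X_s,X'_{s'})+\tfrac12\sum_sm(s)(1-\kappa_s)E(X_s^2).
\]
Let $Y$ be another vector on the same space, with $(X',Y')$ an independent copy of $(X,Y)$. Ties between $X_s$ and $X'_{s'}$ have probability zero, so almost surely
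\[
\max(Y_s,Y'_{s'})\ge Y_s\,1(X_s>X'_{s'})+Y'_{s'}\,1(X'_{s'}>X_s),
\]
with equality when $Y=X$. Taking expectations, and using reversibility and convexity of the square, gives $C(Y)\ge C(X)+\langle X^+,Y-X\rangle$, where $X_s^+=J_s(X_s)$. The choice $Y=X^+$ yields
\[
\mathcal L\{\Psi(a)\}\le\mathcal L(a)-\|X^+-X\|^2.
\]

Now suppose that the eigenvalues are positive, so that the matrix $m(s)Q(s,s')$ is positive definite. Suppose that $\mathcal L\{\Psi(a)\}=\mathcal L(a)$, and let $f_s$ be the density of $a_s$. Then $J_s(x)=x$ almost everywhere on $\{f_s>0\}$. A Lipschitz function has derivative zero almost everywhere on its zero set, so $J_s'=1$ almost everywhere on $\{f_s>0\}$. As each $f_s$ integrates to one,
\[
0=\sum_sm(s)\int f_s(J_s'-1)\,dx=\sum_{s,s'}m(s)Q(s,s')\int(f_s-1)(f_{s'}-1)\,dx.
\]
Hence $a=\iota$. Every limit point $b$ of an orbit satisfies $\mathcal L\{\Psi(b)\}=\mathcal L(b)$, so every orbit converges to $\iota$. The continuous functions $\mathcal L\circ\Psi^t$ thus decrease to zero on $\mathcal K$, and by Dini's theorem they do so uniformly. Since $\mathcal K$ is compact and $\mathcal L$ vanishes only at $\iota$, the lemma follows.
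\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
(a) After a fixed strictly increasing transformation we may assume that $T\in[0,1]$. Let $a_{r,s}$ be the distribution function of $T_r$ given $S=s$. Then $J_r(\cdot,s)=\sum_{s'}Q(s,s')a_{r,s'}$, where the sum is over all states. By the mixture argument above, $a_{r,s}$ is $K$-Lipschitz for $r\ge1$.

We show that $a_{r,s}\to\iota$ uniformly, by induction over the classes, beginning with the closed ones. Suppose that this holds for all states outside $\mathcal C$ that can be reached from $\mathcal C$. Let $\eta_r\to0$ be the largest distance of $a_{r,s}$ from $\iota$ among those states, with $\eta_r=0$ if there are none. Write $a_r=(a_{r,s})_{s\in\mathcal C}$. For $s\in\mathcal C$, the function $J_r(\cdot,s)$ is within $\eta_r$ of the function $J_s$ built from $a_r$. So $a_{r+1}$ is within $K\eta_r$ of $\Psi(a_r)$. By uniform continuity of $\Psi$, the distance between $a_{r+t}$ and $\Psi^t(a_r)$ tends to zero as $r\to\infty$ for each fixed $t$. Lemma \ref{lem:class} now gives $a_r\to\iota$.

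Given $S=s$, the variable $T_r$ is a nondecreasing function of $T$, so $a_{r,s}(T_r)\ge V$. Both sides are uniform, so they are equal almost surely. Thus $|T_r-V|\le\sup_x|a_{r,s}(x)-x|\to0$.

(b) Let $v$ be a right eigenvector on a class $\mathcal C$, with eigenvalue $\lambda\le0$ and $\max_s|v(s)|=1$. Use $U$ to construct $T$ with $a_{0,s}(x)=x+v(s)x(1-x)$ on $\mathcal C$ and $a_{0,s}=\iota$ elsewhere. States outside $\mathcal C$ that can be reached from it never lead back to it, so they keep the law $\iota$. Hence $a_r=\Psi^r(a_0)$ on $\mathcal C$. If $\lambda=0$, then $J_s=\iota$ and $a_r=a_0\ne\iota$ for all $r$. If $\lambda<0$, Lemma \ref{lem:class} gives
\[
\mathcal L(a_r)\le\mathcal L(a_0)=\frac{\lambda}{30}\sum_sm(s)v(s)^2<0.
\]
In either case $a_r$ does not tend to $\iota$. The last claim follows from $|\mathcal L(a_r)|\le\sum_sm(s)\sup_x|J_r(x,s)-x|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perm}]
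Resamples at every depth take values in the finite set $A$ of observed values. Let $\theta$ range over the distributions on $A$, and let $S$ be the vector of pooled counts. Given $S$, the sample is a uniformly random arrangement. Ties are broken by adding $hU$ to the statistic, with $h$ smaller than every gap between its values on $A^n$. Then $1-V$ is the randomized permutation $p$-value.

Given $S=s$ with support $B\subset A$, the resampling distribution $\theta^*$ is Dirichlet with parameters $(s_b)_{b\in B}$. The communicating classes consist of the count vectors with a common support, and within a class
\[
Q(s,s')=\frac{n!\,(n-1)!}{(2n-1)!}\prod_{b\in B}\frac{\Gamma(s_b+s'_b)}{\Gamma(s_b)\,s'_b!}.
\]
With $m(s)=\prod_{b\in B}s_b^{-1}$, the matrix $m(s)Q(s,s')$ is a positive multiple of
\[
\int_{(0,\infty)^B}\ \prod_{b\in B}\frac{y_b^{s_b}}{s_b!}\,\frac{y_b^{s'_b}}{s'_b!}\,\frac{e^{-y_b}}{y_b}\,dy.
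\]
This is the Gram matrix of linearly independent monomials, so it is symmetric and positive definite. Theorem \ref{thm:spectral}(a) applies. The observed arrangement has positive probability given $S$, so convergence holds there for almost every $U$.
\end{proof}

\section{Proof of Theorem \ref{thm:np}}

Put $R_r=T-c_r(S)$ and $\lambda_r(\theta)=c_0+\sum_{j<r}q_j(\theta)$. The function $\lambda_r$ is bounded, and $c_r(S)=E\{\lambda_r(\theta)\mid Z\}$ by \eqref{eq:bayes}. Write $\|\cdot\|$ for the norm of $L^2(\Pi)$, and define
\[
G_r=E\{(R_r)_++\alpha c_r(S)\}.
\]

\emph{Descent.} Since $R_{r+1}=E\{R_r-q_r(\theta)\mid Z\}$, Jensen's inequality gives
\begin{align*}
G_{r+1}&\le E[\{R_r-q_r(\theta)\}_++\alpha c_r(S)+\alpha q_r(\theta)]\\
&=G_r-\int_\Theta\int_0^{q_r(\theta)}\{\pr_\theta(R_r>x)-\alpha\}\,dx\,\Pi(d\theta).
\end{align*}
The integrand is nonincreasing and $L$-Lipschitz in $x$, and equals $e_r(\theta)$ at zero. Suppose that $e_r(\theta)>0$. The untruncated quantile is then at least $e_r(\theta)/L$, and so is $q_r(\theta)$ because $M\ge1/L$. On $[0,q_r(\theta)]$ the integrand is at least $\{e_r(\theta)-Lx\}_+$, so the inner integral is at least $e_r(\theta)^2/(2L)$. The case $e_r(\theta)<0$ is symmetric, and $q_r(\theta)=0$ when $e_r(\theta)=0$. Thus
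\begin{equation}\label{eq:descent}
G_{r+1}\le G_r-\|e_r\|^2/(2L).
\end{equation}

\emph{Comparison with an exact test.} For $\varphi\in\mathcal E$ we have $E\{\varphi c_r(S)\}=E\{\varphi\lambda_r(\theta)\}=\alpha E\{c_r(S)\}$. Therefore
\begin{equation}\label{eq:gap}
G_r-E(\varphi T)=E\{R_r(\varphi_r-\varphi)\}=E(|R_r|\,|\varphi_r-\varphi|).
\end{equation}
At $r=0$ this is $D(\varphi)$, so minimizing $D$ is the same as maximizing $E(\varphi T)$. Let $d=E|\varphi_r-\varphi|$. Since $\pr(|R_r|\le x)\le2Lx$,
\begin{equation}\label{eq:margin}
E(|R_r|\,|\varphi_r-\varphi|)\ge\int_0^\infty(d-2Lx)_+\,dx=d^2/(4L).
\end{equation}
Equations \eqref{eq:descent}--\eqref{eq:margin} prove (b).

\emph{Convergence.} The constant test $\alpha$ belongs to $\mathcal E$, so $B^2=\sum_r\|e_r\|^2$ is finite. Hence $r^{1/2}\|e_r\|\to0$ along a subsequence. The truncation and the Cauchy--Schwarz inequality give $\|\lambda_r\|\le|c_0|+MBr^{1/2}$. Along the subsequence,
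\[
|G_r-E(\varphi_rT)|=\Bigl|\int e_r\lambda_r\,d\Pi\Bigr|\le\|e_r\|\,\|\lambda_r\|\to0.
\]
Pass to a further subsequence on which $\varphi_r$ converges weakly in $L^2$ to a test $\varphi_\infty$. Tests are uniformly bounded, so $E(\varphi_rY)\to E(\varphi_\infty Y)$ for every integrable $Y$. Taking $Y$ to be a bounded function of $\theta$ shows that $\varphi_\infty\in\mathcal E$. Taking $Y=T$ shows that the decreasing sequence $G_r$ has limit $E(\varphi_\infty T)$. By \eqref{eq:gap}, $\varphi_\infty$ maximizes $E(\varphi T)$ over $\mathcal E$.

For any maximizer $\varphi$, the left side of \eqref{eq:gap} tends to zero along the whole sequence, so $E|\varphi_r-\varphi|\to0$ by \eqref{eq:margin}. This proves both convergence and uniqueness. The claims at points of the support follow from \S2.3.

For (c), every $\varphi\in\mathcal E$ is exact on $\Theta$, and hence satisfies $E(\varphi\mid S)=\alpha$. Among such tests, $1(V>1-\alpha)$ maximizes $E(\varphi T\mid S)$ by the Neyman--Pearson lemma. \qed

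\section{Proof of Proposition \ref{prop:minimax}}

Every $\pr_\theta$ is absolutely continuous with respect to the marginal law $\bar P$ of $Z$ under $\Pi_0$. The exact tests therefore form a weak-$*$ compact subset of $L^\infty(\bar P)$. For a finite measure $\Xi$ on $\Theta$, put $D_\Xi(\varphi)=\int D_\theta(\varphi)\,\Xi(d\theta)$. Because $D_\theta(\varphi)=E_\theta\{(T-c_0)(\varphi_0-\varphi)\}$ and $T$ is bounded, $D_\Xi$ is bounded and weak-$*$ continuous. For a probability measure $\Xi$ on $\Theta_1$, let
\[
\mathcal R(\Xi)=\min_{\varphi\text{ exact}}D_{\Pi_0+\Xi}(\varphi).
\]
By Theorem \ref{thm:np}, the minimizer $\varphi_\Xi$ is unique and is the limit test for the prior $(\Pi_0+\Xi)/2$.

Ekeland's (1974) principle implies that a bounded continuous function $f$ on a complete metric space has a point $x$ with $f(y)\le f(x)+\eta\,d(x,y)$ for all $y$. Apply it to $\mathcal R$ with the total variation metric, and call the resulting point $\Xi$. Fix $\theta\in\Theta_1$. For $0<t<1$, let $\Xi_t=(1-t)\Xi+t\delta_\theta$ and $\psi_t=\varphi_{\Xi_t}$. Then
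\[
\mathcal R(\Xi)+\eta t\ge\mathcal R(\Xi_t)=D_{\Pi_0+\Xi}(\psi_t)+t\{D_\theta(\psi_t)-D_\Xi(\psi_t)\}.
\]
Since $D_{\Pi_0+\Xi}(\psi_t)\ge\mathcal R(\Xi)$, this gives $D_\theta(\psi_t)\le D_\Xi(\psi_t)+\eta$. It also gives $D_{\Pi_0+\Xi}(\psi_t)\to\mathcal R(\Xi)$ as $t\to0$. By compactness and uniqueness, $\psi_t\to\varphi_\Xi$ in the weak-$*$ topology. Hence, for every exact $\varphi$,
\[
D_\theta(\varphi_\Xi)\le D_\Xi(\varphi_\Xi)+\eta\le\mathcal R(\Xi)+\eta\le D_{\Pi_0}(\varphi)+\sup_{\theta'\in\Theta_1}D_{\theta'}(\varphi)+\eta.
\]
Take $\Pi=(\Pi_0+\Xi)/2$. \qed

\section{Proof of Theorem \ref{thm:means}}

We use the classical completeness of order statistics. Suppose that a bounded symmetric function $w$ integrates to zero under $P^n$ for every $P\ll\nu$. Apply this to the mixtures $\sum_it_iP_i$ and extract the coefficient of $t_1\cdots t_n$. This shows that $w$ integrates to zero under every product $P_1\times\cdots\times P_n$, so $w=0$ almost everywhere. The same argument applies to a function that is symmetric within each of two samples.

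Exactness in (a) follows from Theorem \ref{thm:np}(a). It holds in particular when $P_1=P_2$ is nondegenerate, and by continuity whenever $P_1=P_2\ll\nu$. Apply completeness to the permutation average of $\varphi_{\infty,n}-\alpha$, integrated over $U$, to finish (a).

For (b) and (c) we need one exact test close to $\varphi_0$, to serve as a comparison. We build it from a martingale that tracks a Gaussian rejection probability. This device appears in the game-theoretic central limit theorem of Shafer and Vovk (2001), and Martinez-Taboada and Ramdas (2026) use it for a single bounded mean. Let $\Theta(v)$ be the set of null pairs in which both variances are at least $v$.

\begin{lemma}\label{lem:hedge}
There are exact tests $\psi_n$ and positive numbers $v_n\to0$ such that $\sup_{\theta\in\Theta(v_n)}E_\theta|\psi_n-\varphi_0|\to0$.
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to find for each $\epsilon>0$ exact tests with $\limsup_nE_{\theta_n}|\psi_n-\varphi_0|\le\epsilon$ for every $v>0$ and every sequence $\theta_n\in\Theta(v)$. All limits below are along such a sequence. By Lyapunov's theorem $W_n$ is asymptotically standard normal, so $\varphi_0=1(W_n>z)$ with probability tending to one.

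Let $\xi$ be standard normal. Choose a smooth function $\chi$ with bounded derivatives and values in $[\delta,1-\delta]$ for some $\delta>0$, such that $E\chi(\xi)=\alpha$ and $E|\chi(\xi)-1(\xi>z)|\le\epsilon$. For small $\tau>0$, the function $\chi(x)=\tau\alpha+(1-\tau)\Phi[\{x-z(1+\tau^2)^{1/2}\}/\tau]$ will do. Put $u(t,x)=E\chi\{x+(1-t)^{1/2}\xi\}$. Then $u_t=-u_{xx}/2$ and $u(0,0)=\alpha$.

Use $\lceil n^{1/2}\rceil$ pilot observations from sample $i$ to form a sample variance $\hat\sigma_i^2$. From the remaining observations form $N=\lfloor n^{2/3}\rfloor$ disjoint blocks, each with $b_i=\lfloor(n_i-\lceil n^{1/2}\rceil)/N\rfloor$ observations from sample $i$. Put $B_n=\{N(\hat\sigma_1^2/b_1+\hat\sigma_2^2/b_2)\}^{-1/2}$. If this is undefined, or if $B_n\sup|\chi'|>\delta/2$, set $\psi_n=\alpha$. As $B_n=O_p(n^{-1/6})$, this has probability tending to zero.

Otherwise, let $Y_j$ be $B_n$ times the difference of the two sample means in block $j$, and let $A_j=Y_1+\cdots+Y_j$. Given the pilot observations, the $Y_j$ are independent and identically distributed, with mean zero under the null and $|Y_j|\le B_n$. Define
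\[
M_j=\alpha+\sum_{l\le j}u_x\{(l-1)/N,A_{l-1}\}\,Y_l.
\]
Stop this martingale when it first leaves $[\delta/2,1-\delta/2]$, and let $\psi_n$ be its value at the earlier of that time and $N$. Its increments are at most $\delta/2$ in size. So $\psi_n\in[0,1]$, and $E_\theta(\psi_n)=\alpha$ for all $\theta\in\Theta$.

Let $s_n^2$ be the conditional variance of $Y_1$, so that $Ns_n^2\to1$ in probability. Taylor's theorem gives, uniformly in $j\le N$,
\[
u(j/N,A_j)-M_j=\tfrac12\sum_{l\le j}u_{xx}\{(l-1)/N,A_{l-1}\}(Y_l^2-1/N)+O\Bigl(\sum_{l\le N}|Y_l|^3+N^{-1/2}\Bigr).
\]
The sum of cubes has conditional mean at most $B_nNs_n^2$. Replacing $1/N$ by $s_n^2$ changes the first sum by $O(|Ns_n^2-1|)$, and leaves a martingale with conditional variance $O(B_n^2Ns_n^2)$. By Doob's inequality, $\max_j|u(j/N,A_j)-M_j|\to0$ in probability. Since $u\in[\delta,1-\delta]$, early stopping has vanishing probability, and $\psi_n-\chi(A_N)\to0$ in probability.

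Finally $Nb_i/n_i\to1$, so the mean of the blocked observations in sample $i$ differs from the full sample mean by $o_p(n^{-1/2})$. Hence $A_N-W_n\to0$ in probability, and $E_{\theta_n}|\psi_n-\varphi_0|\to E|\chi(\xi)-1(\xi>z)|\le\epsilon$.
\end{proof}

Since $|T-c_0|\le2$, the lemma gives $\sup_{\theta\in\Theta(v_n)}D_\theta(\psi_n)\to0$. Every $\theta$ lies in $\Theta(v_n)$ for large $n$, so by dominated convergence the average of $D_\theta(\psi_n)$ under any fixed prior also tends to zero. For every test $\varphi$ and every $x>0$,
\begin{equation}\label{eq:convert}
E_\theta|\varphi-\varphi_0|\le D_\theta(\varphi)/x+\pr_\theta(|T-c_0|\le x).
\end{equation}
The last term has upper limit at most $2x$, because $T$ is asymptotically uniform. Also $E_\theta|\varphi_0-1(W_n>z)|\to0$ for each $\theta$.

For (b), Theorem \ref{thm:np}(a) gives $D(\varphi_{\infty,n})\le D(\psi_n)\to0$. Integrate \eqref{eq:convert} over $\Pi$, and let $n\to\infty$ and then $x\to0$. For (c), apply Proposition \ref{prop:minimax} with a fixed $\Pi_0$, $\Theta_1=\Theta(v_n)$, $\eta=1/n$ and $\varphi=\psi_n$. This gives priors for which $D_\theta(\varphi_{\infty,n})\to0$ at every $\theta$, and \eqref{eq:convert} completes the proof. \qed

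\section{Proof of Proposition \ref{prop:median}}

Let $w$ be a bounded function of the data with mean zero throughout $\Theta$. Fix any pair of almost everywhere positive densities, and cut points $0<t_1<\cdots<t_{n+1}<1$. Keep the conditional law of each population within each of the $n+2$ cells, and let the cell probabilities vary. Use the coordinates $x_l=P_1[0,t_l]-1/2$ and $y_l=P_2[0,t_l]-1/2$. Each of $x$ and $y$ ranges over the strictly increasing sequences in $(-1/2,1/2)$. The mean of $w$ is a polynomial in $(x,y)$ of total degree at most $n$.

When $x_l=y_l=0$, both medians equal $t_l$. The polynomial therefore vanishes on a nonempty relatively open subset of the subspace $\{x_l=y_l=0\}$, and so on the whole subspace. Each of its monomials must then contain $x_l$ or $y_l$, for every $l=1,\ldots,n+1$. Its degree is at most $n$, so it is identically zero. In particular $w$ has mean zero under the original pair of densities. By continuity, it has mean zero under every pair of densities.

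If $w$ is a function of $S$, completeness of the order statistics gives $w=0$ almost everywhere. Thus $S$ is boundedly complete under the null. Here $V=U$, so Theorem \ref{thm:np}(c) identifies $\varphi_\infty$. The marginal law of $Z$ is equivalent to Lebesgue measure, so $\varphi_r\to\varphi_\infty$ in mean under every pair of densities. \qed

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Beran, R. (1987). Prepivoting to reduce level error of confidence sets. \emph{Biometrika} 74, 457--468.

Beran, R. (1988). Prepivoting test statistics: a bootstrap view of asymptotic refinements. \emph{J. Amer. Statist. Assoc.} 83, 687--697.

Chan, K. Y. F. and Lee, S. M. S. (2001). An exact iterated bootstrap algorithm for small-sample bias reduction. \emph{Comput. Statist. Data Anal.} 36, 1--13.

Chung, E. and Romano, J. P. (2013). Exact and asymptotically robust permutation tests. \emph{Ann. Statist.} 41, 484--507.

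Chung, E. and Romano, J. P. (2016). Multivariate and multiple permutation tests. \emph{J. Econometrics} 193, 76--91.

Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3, 146--158.

DiCiccio, T. J. and Young, G. A. (2008). Conditional properties of unconditional parametric bootstrap procedures for inference in exponential families. \emph{Biometrika} 95, 747--758.

Ekeland, I. (1974). On the variational principle. \emph{J. Math. Anal. Appl.} 47, 324--353.

Elliott, G., M\"uller, U. K. and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83, 771--811.

Fogarty, C. B. (2021). Prepivoted permutation tests. arXiv preprint.

Hall, P. and Martin, M. A. (1988). On bootstrap resampling and iteration. \emph{Biometrika} 75, 661--671.

Hjort, N. L., Dahl, F. A. and Steinbakk, G. H. (2006). Post-processing posterior predictive $p$ values. \emph{J. Amer. Statist. Assoc.} 101, 1157--1174.

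Janssen, A. (1997). Studentized permutation tests for non-i.i.d.\ hypotheses and the generalized Behrens--Fisher problem. \emph{Statist. Probab. Lett.} 36, 9--21.

Jiao, J. and Han, Y. (2020). Bias correction with jackknife, bootstrap, and Taylor series. \emph{IEEE Trans. Inform. Theory} 66, 4392--4418.

Lee, S. M. S. and Young, G. A. (2003). Prepivoting by weighted bootstrap iteration. \emph{Biometrika} 90, 393--410.

Lehmann, E. L. and Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd edition. Springer.

Loh, W.-Y. (1987). Calibrating confidence coefficients. \emph{J. Amer. Statist. Assoc.} 82, 155--162.

Martinez-Taboada, D. and Ramdas, A. (2026). Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694.

Meng, X.-L. (1994). Posterior predictive $p$-values. \emph{Ann. Statist.} 22, 1142--1160.

Moreira, H. and Moreira, M. J. (2013). Contributions to the theory of optimal tests. Working paper, FGV/EPGE.

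Newton, M. A. and Geyer, C. J. (1994). Bootstrap recycling: a Monte Carlo alternative to the nested bootstrap. \emph{J. Amer. Statist. Assoc.} 89, 905--912.

Robins, J. M., van der Vaart, A. and Ventura, V. (2000). Asymptotic distribution of $P$ values in composite null models. \emph{J. Amer. Statist. Assoc.} 95, 1143--1156.

Romano, J. P. (1989). Bootstrap and randomization tests of some nonparametric hypotheses. \emph{Ann. Statist.} 17, 141--159.

Romano, J. P. (1990). On the behavior of randomization tests without a group invariance assumption. \emph{J. Amer. Statist. Assoc.} 85, 686--692.

Rubin, D. B. (1981). The Bayesian bootstrap. \emph{Ann. Statist.} 9, 130--134.

Shafer, G. and Vovk, V. (2001). \emph{Probability and Finance: It's Only a Game!} Wiley.

Yuille, A. L. and Rangarajan, A. (2003). The concave-convex procedure. \emph{Neural Comput.} 15, 915--936.

\end{document}
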